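\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rad}{\mathrm{Rad}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\fru}{\mathfrak{u}}
\newcommand{\frsl}{\mathfrak{sl}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\caO}{\mathcal{O}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[An invariant form and radical filtrations]{An invariant form and the sum formula for radical filtrations of generalized Verma modules}
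\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{17B10, 22E47}

\keywords{Generalized Verma module; radical filtration; sum formula; Euler form}

\begin{abstract}
We give a simpler proof of the sum formula of Hu and Xiao for the radical filtration of a generalized Verma module. The highest weight may be singular or nonintegral. The proof rests on one bilinear form on the Grothendieck group of a block of $\caO$, which records the degrees of extensions. An $\frsl_2$ argument shows that this form is invariant under the Weyl group, and the invariance forces the formula. Apart from textbook facts, we use only that the blocks of $\caO$ have a grading generated in degree one, and Soergel's reduction to integral blocks.
\end{abstract}

\maketitle

\section{Introduction}

Jantzen \cite{J1, J2} used contravariant forms to filter Verma modules and generalized Verma modules, and he computed the sum of the characters of the terms of these filtrations. Hu and Xiao \cite[Theorem 4.8]{HX} proved that the radical filtration of every generalized Verma module obeys the same sum formula. As they note, the regular case goes back to Irving \cite{I3}. Their proof starts from Jantzen's formula and the theorem of Beilinson and Bernstein \cite{BB} that the two filtrations agree on regular Verma modules. It reaches singular weights by graded translation functors \cite{St}, and parabolic subalgebras by a graded BGG resolution and the Koszulity theorems of \cite{BGS, Bac}. Xiao \cite[\S5]{X} later gave a second proof: building on \cite{BB, I2, Sh}, he identified the two filtrations in general, and then applied Jantzen's formula for generalized Verma modules. Both proofs thus pass through the Jantzen filtration and the Jantzen conjecture.

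In this paper we prove the formula (Theorem \ref{main}) directly. Weighting each graded extension by its degree turns the Euler form into a second bilinear form $\Omega$ on the Grothendieck group. In the basis of Verma modules, the matrix of $\Omega$ is $C+C^t$, where $C$ is the strictly triangular matrix that the sum formula computes. We show that $\Omega$ is invariant under the Weyl group (Proposition \ref{inv}). A triangular matrix $C$ with this property can only link weights which differ by a reflection, and a count of layers shows that its nonzero entries equal $1$. The same form then gives the parabolic case in a few lines. The one deep input is Theorem \ref{input}, which is also used in \cite{HX}. Given that theorem, we need neither Jantzen's formula nor his conjecture, and no Kazhdan--Lusztig polynomials, graded functors or BGG resolutions.

Several ideas have precedents. Ryom-Hansen \cite{R} matched the Jantzen--Schaper formula with a derivative at $q=1$ of canonical basis coefficients, and $\Omega$ is likewise a derivative, of the graded Euler form. Graded extensions between Verma modules and their relation to $R$-polynomials are studied in \cite{KM}. Kulkarni \cite{K} and Andersen--Kulkarni \cite{AK} obtained sum formulas for Weyl modules from an Euler characteristic of torsion $\Ext$ groups. Lemma \ref{van} is known from the theory of twisting functors (compare \cite{AS}), and the Loewy length of a Verma module is due to Irving \cite{I1, I2}; we reprove what we need of both. We have not found the derivation of the formula from the invariance of $\Omega$ in the literature.

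Section 2 fixes notation and lists the results that we quote. In Section 3 we define $\Omega$ and prove its invariance. In Section 4 we deduce the sum formula, first for Verma modules and then in general.

\section{Notations and definitions}

Let $\frg\supset\frb\supset\frh$ be a complex semisimple Lie algebra with a Borel and a Cartan subalgebra. Write $\Phi\supset\Phi^+\supset\Delta$ for the roots, positive roots and simple roots, and put $Q^+=\bbZ^{\geq0}\Delta$. Let $W$ be the Weyl group, $\ell$ its length function, $\langle-,-\rangle$ the invariant form on $\frh^*$, and $\rho$ the half sum of $\Phi^+$. For $\mu\in\frh^*$, set
\[
\Phi^+(\mu)=\{\beta\in\Phi^+\mid\langle\mu,\beta^\vee\rangle\in\bbZ^{>0}\},
\]
and call $\mu$ \emph{anti-dominant} if this set is empty. Let $M(\mu)$ be the Verma module of highest weight $\mu-\rho$, with simple top $L(\mu)$ and projective cover $P(\mu)$ in $\caO$. The usual duality $X\mapsto X^\vee$ on $\caO$ fixes the simple modules.

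A subset $I\subset\Delta$ determines a root subsystem $\Phi_I$, its Weyl group $W_I$, and a parabolic subalgebra $\frp_I=\frl_I\oplus\fru_I$. Put $\Lambda_I^+=\{\mu\in\frh^*\mid I\subset\Phi^+(\mu)\}$. For $\mu\in\Lambda_I^+$, the \emph{generalized Verma module} $M_I(\mu)$ is induced from the finite dimensional simple $\frp_I$-module $F(\mu-\rho)$ of highest weight $\mu-\rho$. As in \cite{HX}, we write
\[
\Psi_\mu^+=\Phi^+(\mu)\setminus\Phi_I,\qquad
\theta(\nu)=\sum_{w\in W_I}(-1)^{\ell(w)}[M(w\nu)].
\]

For anti-dominant $\lambda$, let $W_{[\lambda]}$ be the integral Weyl group, and let $\caO_\lambda$ be the block with simple modules $L(\mu)$, $\mu\in W_{[\lambda]}\lambda$. Its Grothendieck group with rational coefficients is denoted by $K$. The classes $[M(\mu)]$ form a basis of $K$, and $W_{[\lambda]}$ acts by $w[M(\mu)]=[M(w\mu)]$. The following facts are in \cite[Chapters 3--7 and 9]{H}.

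\begin{itemize}
\item[(O1)] $\caO_\lambda$ has finite global dimension. The space $\Ext^i(M(\mu),M(\nu)^\vee)$ is $\bbC$ if $i=0$ and $\mu=\nu$, and is zero otherwise.
\item[(O2)] $L(\nu)$ is a composition factor of $M(\mu)$ if and only if $M(\nu)$ embeds in $M(\mu)$. We then write $\nu\leq\mu$; in this case $\dim\Hom(M(\nu),M(\mu))=1$ and $\mu-\nu\in Q^+$. We have $s_\beta\mu<\mu$ for $\beta\in\Phi^+(\mu)$. On the orbit of a regular integral anti-dominant weight, $\leq$ is the Bruhat order.
\item[(O3)] If $\lambda$ is integral and anti-dominant, then $L(\lambda)=M(\lambda)$ is the socle of each $M(w\lambda)$, and has multiplicity one in it.
\item[(O4)] For such $\lambda$, the translation functor $\caO_{-\rho}\to\caO_\lambda$ is exact, takes $M(-w\rho)$ to $M(w\lambda)$, and takes simple modules to simple modules or zero.
\item[(O5)] $L(\nu)$ is locally $\frp_I$-finite if and only if $\nu\in\Lambda_I^+$. For $\mu\in\Lambda_I^+$, the module $M_I(\mu)$ is the largest quotient of $M(\mu)$ having only such composition factors, and $[M_I(\mu)]=\theta(\mu)$.
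\end{itemize}

By (O1), the \emph{Euler form} $(X,Y)=\sum_i(-1)^i\dim\Ext^i(X,Y)$ is defined on $K$, and the Verma modules are an orthonormal basis. (We omit the brackets around classes inside a bilinear form.) So the Euler form is symmetric and $W_{[\lambda]}$-invariant. Also $(P(\mu),L(\nu))=\delta_{\mu,\nu}$. By (O5) and unitriangularity, the classes $[L(\nu)]$ with $\nu\in\Lambda_I^+$ have the same span as the classes $\theta(\nu)$ with $\nu\in\Lambda_I^+$. The group $W_I$ acts on this span by the sign character.

\begin{theorem}\label{input}
Let $\lambda$ be anti-dominant.
\begin{itemize}
\item[(1)] \textup{(\cite[Theorem 11]{So})} There are a semisimple Lie algebra whose Weyl group is the Coxeter group $W_{[\lambda]}$, an integral anti-dominant weight $\lambda'$ of it with the same stabilizer as $\lambda$, and an equivalence $\caO_\lambda\simeq\caO_{\lambda'}$ taking each $M(w\lambda)$ to $M(w\lambda')$.
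\item[(2)] \textup{(\cite[Theorem 1.1.3 and \S2.3]{BGS}, together with (1))} $\caO_\lambda$ is equivalent to the category of finite dimensional modules over a finite dimensional graded algebra $A=\bigoplus_{i\geq0}A_i$, such that $A_0$ is semisimple and $A$ is generated by $A_0$ and $A_1$.
\end{itemize}
\end{theorem}

\section{Graded extensions and an invariant form}

\subsection{The form $\Omega$}

Fix a block $\caO_\lambda$ and identify it with the category of $A$-modules. For a graded module $X$, regard $X_i=X_{\geq i}/X_{>i}$ as a semisimple module, and put
\[
\partial X=\sum_{i\in\bbZ} i\,[X_i]\in K.
\]
We place $L(\mu)$ in degree $0$. The modules $P(\mu)\cong Ae$ and $P(\mu)^\vee\cong\Hom_\bbC(eA,\bbC)$ are graded, where $e\in A_0$ is an idempotent. Each of $M(\mu)$ and $M_I(\mu)$ is the largest quotient of $P(\mu)$ with composition factors in a prescribed set, and its dual is the largest such submodule of $P(\mu)^\vee$. These are cut out by an ideal $Ae'A$ with $e'\in A_0$ idempotent, so they are graded too.

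Thus if $X$ is $P(\mu)$, $M(\mu)$ or $M_I(\mu)$, then $X$ has its simple top in degree $0$, and $X^\vee$ has its simple socle in degree $0$. Since $(\Rad\,A)^i=A_{\geq i}$, the gradings give the radical filtration of $X$ and the socle filtration of $X^\vee$ (see \cite[Proposition 2.4.1]{BGS}). Duality exchanges these two filtrations, so
\begin{equation}\label{dual}
\partial X=\sum_{i\geq1}[\Rad^iX],\qquad \partial(X^\vee)=-\partial X.
\end{equation}

\begin{definition}
For graded modules $X,Y$, let $\Ext^i(X,Y)_j$ be the part of $\Ext^i(X,Y)$ which raises degrees by $j$, and put
\[
D(X,Y)=\sum_{i,j}(-1)^i\,j\,\dim\Ext^i(X,Y)_j.
\]
Let $\Omega$ be the bilinear form on $K$ with $\Omega(L(\mu),L(\nu))=D(L(\mu),L(\nu))$.
\end{definition}

\begin{lemma}\label{key}
If $X,Y$ are graded modules with $D(X,Y)=0$, then
\[
\Omega(X,Y)=(\partial X,Y)-(X,\partial Y).
\]
\end{lemma}

\begin{proof}
We claim that $D(X,Y)=\Omega(X,Y)-(\partial X,Y)+(X,\partial Y)$ for all graded $X,Y$. Both sides are additive on graded short exact sequences in each variable. So we may take $X,Y$ simple, in degrees $a,b$. Moving them there from degree $0$ adds $b-a$ to every $j$, and hence adds $(b-a)(X,Y)$ to $D$. This is the claim.
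\end{proof}

Define numbers $c(\mu,\nu)$ by $\partial M(\mu)=\sum_\nu c(\mu,\nu)[M(\nu)]$. By (O2), $c(\mu,\nu)=0$ unless $\nu<\mu$. The map $M(\mu)\to L(\mu)\to M(\mu)^\vee$ has degree $0$, so (O1) gives $D(M(\mu),M(\nu)^\vee)=0$ for all $\mu,\nu$. Lemma \ref{key} and (\ref{dual}) now yield
\begin{equation}\label{matrix}
\Omega(M(\mu),M(\nu))=c(\mu,\nu)+c(\nu,\mu).
\end{equation}
In particular, $\Omega$ is symmetric.

\subsection{Invariance under the Weyl group}

In this subsection $\lambda$ is integral. For $\alpha\in\Delta$, let $\frs\cong\frsl_2$ be the corresponding subalgebra, and call a module \emph{$\alpha$-finite} if it is locally $\frs$-finite.

\begin{lemma}\label{van}
If $L(\nu)$ is $\alpha$-finite and $L(\mu)$ is not, then $\Ext^i(P(\mu)^\vee,L(\nu))=0$ for all $i$.
\end{lemma}

\begin{proof}
A \emph{string} of a module is the sum of its weight spaces over one coset of $\bbZ\alpha$. Strings are $\frs$-modules, and taking a string is exact and commutes with duality. Call a module in $\caO_\lambda$ \emph{good} if each of its strings is projective in the category $\caO$ of $\frs$ and has no nonzero finite dimensional quotient. A good module has no $\alpha$-finite simple quotient.

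Conversely, a projective module $P$ with no $\alpha$-finite simple quotient is good. Indeed, each indecomposable summand of $P$ is a summand of some $M(\kappa)\otimes V$, with $\kappa$ dominant integral and $\dim V<\infty$ \cite[\S3.8]{H}. By the PBW theorem, each string of $M(\kappa)\otimes V$ is the tensor product of a finite dimensional $\frs$-module with the Verma module for $\frs$ of highest weight $\langle\kappa,\alpha^\vee\rangle-1\geq-1$. It is therefore projective. If a string of $P$ had a nonzero finite dimensional quotient, then the $\frs$-finite vectors of $P^\vee$ would form a nonzero $\frg$-submodule, and $P$ would have an $\alpha$-finite simple quotient.

An indecomposable projective for $\frsl_2$ either has a finite dimensional simple quotient or is self-dual \cite[\S3.12]{H}. Hence duals of good modules are good, and $P(\mu)^\vee$ is good. If $X$ is good, its projective cover $P$ has the same top and so is good. The map $P\to X$ splits on each string, so its kernel is good as well. Therefore all terms of the minimal projective resolution of $P(\mu)^\vee$ are good, and none of them has a nonzero map to $L(\nu)$.
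\end{proof}

\begin{prop}\label{inv}
If $\lambda$ is integral, then $\Omega$ is $W$-invariant.
\end{prop}

\begin{proof}
Let $\alpha\in\Delta$, and let $K^\pm$ be the $\pm1$ eigenspaces of $s_\alpha$ on $K$. As $\Omega$ is symmetric, it is enough to prove $\Omega(K^+,K^-)=0$. The space $K^-$ is spanned by the differences $[M(\nu)]-[M(s_\alpha\nu)]$. By (O5) for $I=\{\alpha\}$, it is also spanned by the $\alpha$-finite simple modules $L$. The space $K^+$ is its orthogonal complement for the Euler form, so it is spanned by the projective covers $P$ of the other simple modules. For such $P$ and $L$, all the groups $\Ext^i(P,L)$ and $\Ext^i(P^\vee,L)$ vanish, the latter by Lemma \ref{van}. Apply Lemma \ref{key} to both pairs. Since $\partial L=0$ and $[P^\vee]=[P]$, we get from (\ref{dual})
\[
(\partial P,L)=\Omega(P,L)=-(\partial P,L).
\]
Hence $\Omega(P,L)=0$.
\end{proof}

\section{The sum formula of radical filtrations}

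By (\ref{dual}), our task is to compute $\partial M_I(\mu)$. We begin with $I=\emptyset$.

\begin{prop}\label{verma}
For every $\mu\in\frh^*$,
\[
\partial M(\mu)=\sum_{\beta\in\Phi^+(\mu)}[M(s_\beta\mu)].
\]
\end{prop}

\begin{proof}
Write $\mu=x\lambda$ with $\lambda$ anti-dominant and $x\in W_{[\lambda]}$ as short as possible. The $s_\beta$ with $\beta\in\Phi^+(\mu)$ are exactly the reflections $t\in W_{[\lambda]}$ with $tx<x$. So by Theorem \ref{input}(1) we may assume that $\lambda$ is integral, and then $|\Phi^+(\mu)|=\ell(x)$. By (\ref{matrix}) and Proposition \ref{inv},
\begin{equation}\label{sym}
c(\mu,\nu)=c(w\mu,w\nu)+c(w\nu,w\mu)\qquad(\nu<\mu,\ w\in W).
\end{equation}

\emph{Step 1: only reflections occur.} Suppose $c(\mu,\nu)\neq0$. By (\ref{sym}), $w\mu$ and $w\nu$ are comparable for every $w$. So the whole $W$-orbit of $\mu-\nu$ lies in $Q^+\cup-Q^+$. Among its elements in $Q^+$, choose $\gamma$ of least height. As $\langle\gamma,\gamma\rangle>0$, some $\alpha\in\Delta$ has $\langle\gamma,\alpha^\vee\rangle>0$. Then $s_\alpha\gamma$ has smaller height, so it lies in $-Q^+$. It differs from $\gamma$ by a multiple of $\alpha$, which forces $\gamma\in\bbZ\alpha$. Hence $\nu=\mu-n\beta$ with $\beta\in\Phi^+$ and $n\in\bbZ^{>0}$. Since $\mu$ and $\nu$ have the same norm, $n=\langle\mu,\beta^\vee\rangle$. Thus
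\[
\partial M(\mu)=\sum_{\beta\in\Phi^+(\mu)}c(\mu,s_\beta\mu)[M(s_\beta\mu)].
\]
Let $d(\mu)$ be the degree of the socle $L(\lambda)$ of $M(\mu)$; it is the top degree of $M(\mu)$. Taking multiplicities of $L(\lambda)$ and using (O3), we obtain
\begin{equation}\label{count}
d(\mu)=\sum_{\beta\in\Phi^+(\mu)}c(\mu,s_\beta\mu).
\end{equation}
It remains to show that each of these $\ell(x)$ terms is at least $1$, and that $d(\mu)\leq\ell(x)$.

\emph{Step 2: each term is at least $1$.} If $\eta$ covers $\nu$ in the order $\leq$, then
\begin{equation}\label{cover}
1\leq d(\eta)-d(\nu)\leq c(\eta,\nu).
\end{equation}
Indeed, the embedding $M(\nu)\to M(\eta)$ is unique up to a scalar, hence homogeneous. Comparing socles shows that its degree is $d(\eta)-d(\nu)$. So $L(\nu)$ occurs in $M(\eta)$ in this degree, which is positive as $\nu\neq\eta$. Since $\eta$ covers $\nu$, the multiplicity of $L(\nu)$ in $\partial M(\eta)$ is $c(\eta,\nu)$, and (\ref{cover}) follows.

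Given $\beta\in\Phi^+(\mu)$, choose $w$ with $\alpha=w\beta$ simple, and put $\eta=w\mu$. Then $\eta$ covers $s_\alpha\eta$, because the line $\eta+\bbR\alpha$ meets $W\eta$ in these two points only. By (\ref{sym}) and (\ref{cover}), $c(\mu,s_\beta\mu)=c(\eta,s_\alpha\eta)\geq1$.

\emph{Step 3: $d(\mu)\leq\ell(x)$.} First let $\lambda=-\rho$, and let $s$ be a simple reflection. By (O2) and (O3), $\Rad\,M(s\lambda)=L(\lambda)$, so $c(s\lambda,\lambda)=1$. If $ws>w$, then $ws\lambda$ covers $w\lambda$, and (\ref{sym}) gives $c(ws\lambda,w\lambda)=1$. Hence $d(ws\lambda)=d(w\lambda)+1$ by (\ref{cover}). By induction, $M(-x\rho)$ has $\ell(x)+1$ radical layers. For general $\lambda$, (O4) turns these into a filtration of $M(\mu)$ with $\ell(x)+1$ semisimple layers, some possibly zero. So $\Rad^{\ell(x)+1}M(\mu)=0$, that is, $d(\mu)\leq\ell(x)$.

Every term of (\ref{count}) is therefore equal to $1$.
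\end{proof}

We can now prove the theorem of Hu and Xiao.

\begin{theorem}[{\cite[Theorem 4.8]{HX}}]\label{main}
For every $I\subset\Delta$ and every $\mu\in\Lambda_I^+$,
\[
\sum_{i\geq1}[\Rad^iM_I(\mu)]=\sum_{\beta\in\Psi_\mu^+}\theta(s_\beta\mu).
\]
\end{theorem}

\begin{proof}
Put $X=M_I(\mu)$ and $E=\partial X-\sum_{\beta\in\Psi_\mu^+}\theta(s_\beta\mu)$. By (\ref{dual}), we must show that $E=0$.

Let $\nu\notin W_I\mu$ be a weight of the block. Then $\Ext^i(X,M(\nu)^\vee)=0$ for all $i$. To see this, consider the $\frl_I$-modules $N$ whose induced module has this vanishing property. By (O1), they include the Verma modules of highest weight $w\mu-\rho$ for $w\in W_I$. Induction is exact, so if two terms of a short exact sequence have the property, so does the third. By induction on the highest weight, the simple quotients of these Verma modules have it, and $F(\mu-\rho)$ is one of them.

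Lemma \ref{key} and (\ref{dual}) now give
\[
\Omega(X,M(\nu))=(\partial X,M(\nu))+(X,\partial M(\nu)).
\]
Substituting $[X]=\theta(\mu)$ and (\ref{matrix}), we find
\[
(\partial X,M(\nu))=\sum_{w\in W_I}(-1)^{\ell(w)}c(w\mu,\nu).
\]
Apply Proposition \ref{verma} to $w\mu$. The roots in $\Phi_I$ give weights in $W_I\mu$, and so do not contribute to $c(w\mu,\nu)$. Since $W_I$ permutes $\Phi^+\setminus\Phi_I$, the other roots of $\Phi^+(w\mu)$ are the $w\beta$ with $\beta\in\Psi_\mu^+$, and they give the weights $ws_\beta\mu$. The last sum is therefore the coefficient of $[M(\nu)]$ in $\sum_{\beta\in\Psi_\mu^+}\theta(s_\beta\mu)$. So $E$ is a combination of the classes $[M(w\mu)]$ with $w\in W_I$.

The composition factors of $X$ are locally $\frp_I$-finite, so $W_I$ acts on $\partial X$ by the sign character. It does so on each $\theta(s_\beta\mu)$ as well. Hence $E$ is a multiple of $\theta(\mu)$. But $[M(\mu)]$ does not occur in $\partial X$, as all composition factors of $\Rad\,X$ are lower than $L(\mu)$. Nor does it occur in $\theta(s_\beta\mu)$, because $\mu-ws_\beta\mu\equiv\langle\mu,\beta^\vee\rangle\beta\not\equiv0$ modulo $\bbC\Phi_I$. Thus $E=0$.
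\end{proof}

\begin{remark}
The left side of Theorem \ref{main} vanishes exactly when $M_I(\mu)$ is simple. So, as in \cite{HX}, Jantzen's simplicity criterion \cite{J1} follows, and here it is obtained without a determinant formula. Our argument does not address the stronger result of \cite{X} that the Jantzen and radical filtrations agree term by term.
\end{remark}

\end{document}
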